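\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Pol}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Commability of trees of groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

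\begin{abstract}
We classify up to commability the locally compact groups that act cocompactly on a locally finite tree with infinitely many ends, with compactly generated vertex stabilizers of polynomial growth. This class is closed under quasi-isometry. The main invariants are a nilpotent Lie group and a group of its outer automorphisms, taken up to finite index and compact subgroups. Commable groups in the class are at uniformly bounded commability distance. As an application we determine the commability and quasi-isometry classes of the Baumslag--Solitar groups among locally compact groups, solving a problem of Cornulier. For example, $\BS(2,3)$ is commable to $\BS(4,9)$ but not to $\BS(2,5)$, and its quasi-isometry class splits into continuum many commability classes.
\end{abstract}

\maketitle

\section{Results}

A homomorphism between locally compact (l.c.) groups is \textbf{copci} if it is continuous and proper and has cocompact image. Following Cornulier, two l.c.\ groups are \textbf{commable} if they are joined by a \textbf{commation}, that is, a finite chain of copci homomorphisms, each pointing either way. The least length of such a chain is their \textbf{commability distance}.

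Each quasi-isometry class of compactly generated l.c.\ groups is a union of commability classes, and one would like to list them. Carette \cite{Ca} proved that the class $\Tree$ of groups quasi-isometric to the $3$-regular tree is a single commability class, of diameter $6$. Cornulier \cite{Co15} classified the focal hyperbolic groups up to commability. He also asked for the commability and quasi-isometry classes, among l.c.\ groups, of the Baumslag--Solitar groups
\[\BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle\]
\cite[\S5.A]{Co18}. Those with $2\le|p|<|q|$ are all quasi-isometric, by Whyte \cite{Wh01}, and are rarely commensurable, by Casals-Ruiz, Kazachkov and Zakharov \cite{CKZ}. We solve Cornulier's problem by classifying a much larger family.

\begin{definition}
An l.c.\ group $G$ belongs to the class $\Pol$ if it acts continuously and cocompactly on a locally finite tree $T$ with infinitely many ends, with vertex stabilizers that are compactly generated and of polynomial growth. We call $T$ a \textbf{structure tree} of $G$.
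\end{definition}

The case of compact stabilizers is the class $\Tree$. The class $\Pol$ also contains the focal groups of mixed type. It contains the fundamental groups of finite graphs of finitely generated virtually nilpotent groups with finite index edge inclusions, whenever the Bass--Serre tree has infinitely many ends.

The vertex stabilizers of $G\in\Pol$ act geometrically on a simply connected nilpotent Lie group $N$, the \textbf{fibre} of $G$. These actions extend to an affine action of $G$. Its linear part gives a canonical homomorphism $\rho\colon G\to\Out(N)$, the \textbf{holonomy} (Section~\ref{sec:holonomy}). We write $\Delta$ for the modular function of $G$, and call a subset of a Lie group \textbf{bounded} if it is relatively compact.

\begin{definition}\label{def:type}
A group $G\in\Pol$ has \textbf{ascending type} if it is amenable and $\rho(G)$ is unbounded. Otherwise it has \textbf{redundant type} if the following holds, and \textbf{faithful type} if not.
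\begin{itemize}
\item[(R)] There is a compact subgroup $C\le\Out(N)$, normalized by a finite index subgroup of $\rho(G)$, such that $\rho^{-1}(C)$ has unbounded orbits on $T$.
\end{itemize}
\end{definition}

Thus $\BS(1,2)$ is ascending, $\BS(2,3)$ is redundant, and $\ZZ^2\rtimes\SL_2(\ZZ)$ is faithful.

\begin{definition}
Two subgroups $L,L'$ of a Lie group are \textbf{compactly commensurable} if the following holds after conjugating $L'$ and passing to finite index subgroups of both: there is a compact subgroup $C$, normalized by $L$ and $L'$, with $LC=L'C$.
\end{definition}

\begin{alphtheorem}\label{thm:main}
The class $\Pol$ is closed under quasi-isometry among compactly generated l.c.\ groups. Two groups $G,G'\in\Pol$ are commable if and only if they have the same type and their fibres can be identified with one Lie group $N$ in such a way that:
\begin{enumerate}
\item for redundant or faithful type, $\rho(G)$ and $\rho'(G')$ are compactly commensurable in $\Out(N)$;
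\item for ascending type, $(\rho,\Delta)(G)$ and $(\rho',\Delta')(G')$ are compactly commensurable in $\Out(N)\times\RR^\times$.
\end{enumerate}
In that case their commability distance is bounded by a universal constant.
\end{alphtheorem}

Outside the ascending type, the indices of the edge groups therefore leave no trace, and the profinite part of the stabilizers can be removed altogether.

\begin{alphcorollary}\label{cor:lie}
Every group in $\Pol$ that is not of ascending type is commable to a Lie group $N\rtimes F$, where $N$ is its fibre and $F$ is a finitely generated free group.
\end{alphcorollary}

\subsection{Baumslag--Solitar groups}
Let $\Pol_1$ be the class of groups in $\Pol$ with fibre $\RR$, that is, with two-ended stabilizers. For $G\in\Pol_1$, let $V(G)\subset\RR$ be the $\QQ$-vector space spanned by $\log|\rho(G)|$. It is finite-dimensional.

\begin{alphtheorem}\label{thm:BS}
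Let $1\le|p|\le|q|$ with $|q|\ge2$, and let $H$ be a compactly generated l.c.\ group.
\begin{enumerate}
\item If $|p|\ge2$, then $H$ is commable to $\BS(p,q)$ if and only if $H\in\Pol_1$, $H$ is not ascending, and $V(H)=\QQ\log|q/p|$.
\item If $2\le|p|<|q|$, then $H$ is quasi-isometric to $\BS(p,q)$ if and only if $H\in\Pol_1$, $H$ is non-amenable, and $V(H)\ne0$. The invariant $V$ gives a bijection from the commability classes in this quasi-isometry class to the non-zero finite-dimensional $\QQ$-subspaces of $\RR$. A class contains a discrete group if and only if its subspace is spanned by logarithms of positive rationals.
\item If $|p|=|q|$ or $|p|=1$, then $H$ is quasi-isometric to $\BS(p,q)$ if and only if it is commable to it. For $|p|=1$ this happens exactly when $H\in\Pol_1$ is amenable and unimodular and $V(H)=\QQ\log|q|$.
\end{enumerate}
\end{alphtheorem}

In particular, two non-solvable groups $\BS(p,q)$ and $\BS(p',q')$ are commable if and only if $|q/p|^k=|q'/p'|^{k'}$ for some non-zero integers $k,k'$.

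\begin{remark}[Earlier work]
For trivial fibre, Theorem~\ref{thm:main} is Carette's theorem without the sharp constant. We use that theorem, and our main tool is a labelled version of his moves on edge-indexed graphs. For focal groups of mixed type, Theorem~\ref{thm:main} recovers the classification in \cite{Co15}.

The use of holonomy in large-scale geometry is due to Whyte \cite{Wh01,Wh10}, who relates quasi-isometry of graphs of groups $\ZZ^n$ to the holonomy up to finite Hausdorff distance. Closure under quasi-isometry is an l.c.\ version of a theorem of Mosher, Sageev and Whyte \cite{MSW}, and is proved by their method. The quasi-isometry statements in Theorem~\ref{thm:BS} extend results of \cite{Wh01,FM98} to l.c.\ groups and use their ideas. The principal new point is that the invariants in Theorem~\ref{thm:main} are complete.

We do not classify all of $\Pol$ up to quasi-isometry. Already for trivial holonomy, that question contains the quasi-isometry classification of nilpotent groups.
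\end{remark}

Section~\ref{sec:outline} reduces Theorem~\ref{thm:main} to six statements. Section~\ref{sec:prelim} constructs the invariants, and Section~\ref{sec:invariance} proves their invariance. Sections~\ref{sec:labelled} and~\ref{sec:normal} produce the commations. Theorem~\ref{thm:BS} is proved in Section~\ref{sec:BS}.

\section{Detailed outline}\label{sec:outline}

\subsection{Invariance}
The first three statements give the necessity of the conditions.

\begin{prop}\label{prop:QI}
A compactly generated l.c.\ group quasi-isometric to a group $G\in\Pol$ lies in $\Pol$, and its fibre is quasi-isometric to that of $G$.
\end{prop}

\begin{prop}\label{prop:invariance}
If there is a copci homomorphism between two groups in $\Pol$, then they satisfy the conditions of Theorem~\ref{thm:main}.
\end{prop}

\begin{lemma}\label{lem:equiv}
Compact commensurability is an equivalence relation on the subgroups of a real linear algebraic group.
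\end{lemma}

The lemma applies to $\Out(N)$, the quotient of an algebraic group by a unipotent normal subgroup, and to $\Out(N)\times\RR^\times$.

\subsection{Normal forms}
Write $G\approx G'$ if the commability distance is bounded by a universal constant. We only ever compose a bounded number of such relations.

For $q\ge2$, let $A_q$ be the stabilizer of an end in the automorphism group of the $(q+1)$-regular tree. Let $\beta\colon A_q\to\ZZ$ measure displacement towards that end. For $\varphi\in\Aut(N)$ put $S(\varphi,q)=N\rtimes A_q$, where $b\in A_q$ acts by $\varphi^{\beta(b)}$. Square brackets denote classes in $\Out(N)$.

\begin{prop}\label{prop:normal}
Let $G\in\Pol$ have fibre $N$. Then either $G\approx N\rtimes F$ with $F$ a non-abelian finitely generated free group, or $G\approx S(\varphi,q)$ for some $\varphi$ and $q$.
\end{prop}

\begin{lemma}\label{lem:twist}
Let $\pi\colon B\to F$ be a continuous epimorphism from an l.c.\ group onto a finitely generated free group, and let $\sigma,\sigma'\colon F\to\Aut(N)$ be homomorphisms. Suppose that $[\sigma(F)]$ normalizes a compact subgroup $C\le\Out(N)$, and that $[\sigma'(x)]\in[\sigma(x)]C$ for all $x\in F$. Then $N\rtimes_{\sigma\pi}B\approx N\rtimes_{\sigma'\pi}B$.
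\end{lemma}

\begin{lemma}\label{lem:free}
Let $F,F'$ be non-abelian finitely generated free groups with non-injective epimorphisms onto a group $L$. Then there is an isomorphism between finite index subgroups of $F$ and $F'$ that commutes with the maps to $L$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:lie}}
By Proposition~\ref{prop:QI}, a commation that starts in $\Pol$ stays in $\Pol$. Necessity follows from Proposition~\ref{prop:invariance} and Lemma~\ref{lem:equiv}.

Suppose now that $G,G'$ satisfy the conditions. By necessity and Lemma~\ref{lem:equiv}, we may replace them by the normal forms of Proposition~\ref{prop:normal}. We absorb the conjugation occurring in compact commensurability into the identification of the fibres.

\emph{Ascending type.} The normal forms are amenable, so they are $S(\varphi,q)$ and $S(\varphi',q')$. Let $\Delta(g)$ be the factor by which conjugation by $g$ scales Haar measure. The images of $(\rho,\Delta)$ and $(\rho',\Delta')$ are generated by
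\[x=([\varphi],\,q|\det\varphi|),\qquad x'=([\varphi'],\,q'|\det\varphi'|).\]
By hypothesis $\langle x^k\rangle C=\langle x'^{k'}\rangle C$, for some $k,k'\ge1$ and some compact group $C$ normalized by both powers. The character $(g,y)\mapsto|y/\det g|$ kills $C$, and sends $x,x'$ to $q,q'>1$. Hence $x^kC=x'^{k'}C$ and $q^k=q'^{k'}$.

The subgroup $\beta^{-1}(k\ZZ)\le A_q$ acts geometrically on the tree formed by every $k$-th level. This gives a copci homomorphism to $A_{q^k}$ compatible with $\beta/k$. So $S(\varphi,q)\approx S(\varphi^k,q^k)$, and likewise $S(\varphi',q')\approx S(\varphi'^{k'},q^k)$. Lemma~\ref{lem:twist} concludes.

\emph{The other types.} Suppose a normal form is $S(\varphi,q)$. It is amenable and not ascending, so $\langle[\varphi]\rangle$ is bounded. Lemma~\ref{lem:twist} gives $S(\varphi,q)\approx N\times A_q$. By \cite[Theorem A]{Ca}, $A_q\approx F_2$. This proves Corollary~\ref{cor:lie}, and lets us assume that $G=N\rtimes F$ and $G'=N\rtimes F'$.

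After passing to finite index subgroups, we have $\rho(F)C=\rho'(F')C$, with $C$ compact and normalized by both images. Thus $F$ and $F'$ map onto the same group $L=\rho(F)C/C$.

For faithful type, both kernels have bounded orbits on the Cayley trees, so both maps are isomorphisms. For redundant type, Lemma~\ref{lem:enlarge} below lets us pass to finite index subgroups and enlarge $C$ so that $F\to L$ has infinite kernel. Doing the same for $F'$ keeps that kernel infinite, and then Lemma~\ref{lem:free} applies.

In both cases, finite index subgroups of $F$ and $F'$ are isomorphic over $L$. Lemma~\ref{lem:twist} gives $G\approx G'$.\qed

\section{Preliminaries}\label{sec:prelim}

\subsection{Structure trees}
We subdivide trees to avoid inversions. The vertex stabilizers of a structure tree are open and pairwise commensurate.

\begin{lemma}\label{lem:trees}
The vertex stabilizers of any two structure trees $T,T'$ of $G$ are commensurate.
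\end{lemma}

\begin{proof}
Let $P$ be a vertex stabilizer of $T$. It is compactly generated, so it acts cocompactly on some subtree $Y\subset T'$. By cocompactness, a ball of radius $R$ in $Y$ lies in $S^RZ$, for a fixed finite set $S\subset P$ and a fixed finite subtree $Z$. Since $P$ has polynomial growth and open stabilizers, $Y$ has polynomial growth. So $Y$ is finite or two-ended.

The ends of $Y$ form the limit set of $P$. This set is $G$-invariant, because $P$ is commensurated. But a cocompact group of automorphisms of $T'$ cannot preserve a pair of ends. So $Y$ is finite, and $P$ has finite orbits on $T'$. The lemma follows by symmetry.
\end{proof}

\subsection{Fibre and holonomy}\label{sec:holonomy}
Let $N$ be a simply connected nilpotent Lie group, and put $\Aff(N)=N\rtimes\Aut(N)$. A continuous homomorphism $P\to\Aff(N)$ is \textbf{crystallographic} if its linear part is bounded and the action on $N$ is proper and cocompact. Such an action preserves a left-invariant Riemannian metric.

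An affine map $x\mapsto a\sigma(x)$ of bounded displacement is a right translation. Indeed, the polynomial map $x\mapsto x^{-1}a\sigma(x)$ is bounded, hence constant. This has two consequences.
\begin{itemize}
\item An affine map commuting with a crystallographic action has inner linear part.
\item The kernel of a crystallographic action is the largest compact normal subgroup.
\end{itemize}

\begin{theorem}[Losert {\cite{Lo01}, \cite[Theorems 2 and 3]{Lo20}}]\label{thm:losert}
Every compactly generated l.c.\ group $P$ of polynomial growth has a crystallographic action on some $N$. Any two such actions are conjugate by an affine isomorphism.
\end{theorem}

Losert states this as follows. The quotient of $P$ by its largest compact normal subgroup embeds, closed and cocompact, in a group $N\rtimes K$, with $K\le\Aut(N)$ compact and with dense image in $K$. This embedding is unique up to isomorphism. An isomorphism $N\rtimes K\to N'\rtimes K'$ takes $N$ to $N'$ and $K$ to a conjugate of $K'$, so it is induced by an affine map.

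Let $G\in\Pol$, and choose a crystallographic action of each vertex group in the quotient graph of groups. On each edge group we obtain two crystallographic actions, which are affinely conjugate. Use these conjugacies to identify the spaces along a maximal subtree, and to define the action of the stable letters. This gives a continuous homomorphism $\alpha\colon G\to\Aff(N)$ that is crystallographic on every vertex stabilizer. Let $\sigma$ be its linear part, and put $\rho=[\sigma]$.

The pair $(N,\rho)$ is well defined up to isomorphism. Suppose $\alpha'$ is another choice, possibly for another structure tree. By Lemma~\ref{lem:trees} and Theorem~\ref{thm:losert}, we may assume that $\alpha=\alpha'$ on a finite index open subgroup $P$ of a vertex stabilizer. For $g\in G$, the map $\alpha(g)^{-1}\alpha'(g)$ then commutes with $\alpha(P\cap g^{-1}Pg)$. So its linear part is inner, and $\rho=\rho'$.

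Let $C_G$ be the identity component of the compact group $\overline{\rho(G_v)}$. It does not depend on the vertex $v$, so $\rho(G)$ normalizes it. The subgroup $\rho^{-1}(C_G)$ is open in $G$.

\begin{lemma}\label{lem:envelope}
There are a group $B\in\Tree$ acting geometrically on $T$, a continuous homomorphism $B\to\Aut(N)$, and a copci homomorphism $G\to N\rtimes B$.
\end{lemma}

\begin{proof}
Let $B$ be the closure of the image of $G$ in $\Aut(T)\times\Aut(N)$. The stabilizer $B_v$ is the closure of the image of $G_v$, so it is compact. Adding the translation part of $\alpha$ gives a continuous homomorphism $G\to N\rtimes B$.

The preimage of the open subgroup $N\rtimes B_v$ is $G_v$. The map $G_v\to N\rtimes B_v$ is copci, because both groups act geometrically on $N$. Finally, $G$ and $B$ have the same orbits on $T$.
\end{proof}

\begin{lemma}\label{lem:amenable}
A group $G\in\Pol$ is amenable if and only if it fixes an end of $T$. In that case, let $\beta\colon G\to\ZZ$ measure displacement towards the end. Then $\overline{\rho(\ker\beta)}$ is compact.
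\end{lemma}

\begin{proof}
An amenable group acting on a tree preserves a vertex, an edge, an end or a pair of ends. Cocompactness leaves only the case of an end.

Suppose that $G$ fixes an end. Choose $t$ with $\beta(t)>0$ and a vertex $v$ on its axis. Then $\ker\beta$ is the increasing union of the amenable groups $t^nG_vt^{-n}$, so $G$ is amenable. The compact Lie group $K=\overline{\rho(G_v)}$ is contained in the isomorphic group $\rho(t)K\rho(t)^{-1}$. The two are therefore equal, and $\rho(\ker\beta)\subset K$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Suppose that $G$ satisfies {\rm(R)} and that $\rho(G)$ normalizes a compact group $C_0$. Then the group $C$ in {\rm(R)} can be chosen to contain $C_0$.
\end{lemma}

\begin{proof}
Let $G_1\le G$ have finite index, with $\rho(G_1)$ normalizing $C$. The group $J=G_1\cap\rho^{-1}(C)$ has unbounded orbits. The compact group $D=\overline{\rho(J)}$ is normalized by $\rho(G_1)$, and it normalizes $C_0$. Replace $C$ by $DC_0$.
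\end{proof}

\subsection{Proof of Lemma~\ref{lem:equiv}}
Only transitivity needs proof. After conjugating and passing to finite index subgroups, we are given
\[L_1C=L_2C,\qquad L_2D=L_3D,\]
where $C$ and $D$ are compact, connected and normalized by the groups next to them. We may also assume that $L_2$ lies in the identity component $H$ of its Zariski closure.

It suffices to find an element $z$ centralizing $H$, and a compact group $E$ normalized by $H$, such that $E$ contains $C$ and $z^{-1}Dz$. For then $L_1E=L_2E=(z^{-1}L_3z)E$.

Compact linear groups are algebraic, so $H$ normalizes $C$ and $D$. Being connected, it acts on them by inner automorphisms. The kernel $H_1$ of this algebraic action is therefore cocompact, and $H=KH_1$ for a maximal compact subgroup $K\le H$. The centralizer $Z$ of $H_1$ in the ambient group is algebraic, is normalized by $K$, and contains $C$ and $D$.

The Lie group $M=Z\rtimes K$ has finitely many components. Choose maximal compact subgroups $M_1\supset C\rtimes K$ and $M_2\supset D\rtimes K$. By \cite[Theorem XV.3.1]{Ho}, every point of $M/M_1$ is uniquely of the form $mM_1$ with
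\[m=\exp(x_1)\cdots\exp(x_r),\]
where the $x_i$ range over certain $M_1$-invariant subspaces of the Lie algebra. Moreover $M_2$ is the stabilizer of one such point. This point is fixed by $K$, so by uniqueness $K$ fixes each $x_i$. Hence $m$ centralizes $K$.

Write $m=zk$ with $z\in Z$ and $k\in K$. Projecting to $K$ shows that $k$ is central in $K$. So $z$ centralizes $K$, and hence $H$. Also $zM_1z^{-1}=M_2$. Take $E=M_1\cap Z$.\qed

\section{Invariance of the holonomy}\label{sec:invariance}

\subsection{Quasi-isometries}
Let $G\in\Pol$, and take $B$ from Lemma~\ref{lem:envelope}. Choose a $B$-equivariant family $(g_t)_{t\in T}$ of left-invariant Riemannian metrics on $N$, smooth along the edges. Give $X=T\times N$ the path metric $dt^2+g_t$. Then $G$ acts geometrically on $X$, which we call the \textbf{model space} of $G$. The Hausdorff distance between the fibres over $t$ and $t'$ is $d(t,t')$.

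We use two results.
\begin{itemize}
\item \cite[Theorem 7.7]{FM00}. Consider metric fibrations over bushy trees whose fibres are contractible manifolds of the same dimension, such as two model spaces with fibres of equal dimension. A quasi-isometry between them takes each fibre to within bounded Hausdorff distance of a fibre. The bound depends only on the spaces and the quasi-isometry constants.
\item \cite[Theorem 1]{MSW}. A cobounded quasi-action of a group on a bushy tree of bounded valence is quasi-conjugate to an action by automorphisms on another such tree.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:QI}]
Let $H$ be quasi-isometric to $X$, so that it quasi-acts coboundedly on $X$. By the first result, this quasi-action descends to $T$. By the second, it is quasi-conjugate to a cocompact action on a locally finite bushy tree $T'$. We may assume that $T'$ has no leaves. Fix a vertex $y\in T'$.

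We first check continuity. Let $U$ be a compact identity neighbourhood in $H$. It is bounded in the word metric, so $U$ moves $y$ by at most some constant $D$. The orbit $Hy$ is $D'$-dense for some $D'$. Given $R$, cover the ball $B(y,R)$ by the $D'$-balls around finitely many points $h_iy$. Every element of the neighbourhood $\bigcap_ih_iUh_i^{-1}$ moves every point of $B(y,R)$ by at most $D+2D'$. In a bushy tree without leaves, such an automorphism fixes $y$ once $R$ is large. So $H_y$ is open.

For large $R$, the set $\{h\in H: d(hy,y)\le R\}$ corresponds, up to finite Hausdorff distance, to a fibre of $X$. This set is a finite union of cosets $H_yh_j$, so it lies at finite Hausdorff distance from $H_y$. Thus $H_y$ is coarsely equivalent to $N$. It follows that $H_y$ is compactly generated, quasi-isometric to $N$, and of polynomial growth; see \cite[Chapters 3 and 4]{CH}.
\end{proof}

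\subsection{Copci homomorphisms}
\begin{proof}[Proof of Proposition~\ref{prop:invariance}]
Let $f\colon G\to G'$ be copci, and let $T$ be a structure tree of $G'$. For every open subgroup $J'\le G'$, the restriction $f^{-1}(J')\to J'$ is copci. Applied to the vertex stabilizers, this shows that $T$ is a structure tree of $G$, that the fibres agree, and that $\rho=\rho'f$.

\emph{The holonomy.} Put $C_0=C_{G'}$. Since $\rho'^{-1}(C_0)$ is open and normal, $\rho(G)C_0$ has finite index in $\rho'(G')C_0$. So $\rho(G)$ and $\rho'(G')$ are compactly commensurable. In particular, one is bounded if and only if the other is.

\emph{Condition} (R). Suppose that $G$ satisfies (R). By Lemma~\ref{lem:enlarge} we may take $C\supset C_0$. Then $C$ is normalized by a finite index subgroup of $\rho'(G')$, so $G'$ satisfies (R).

Conversely, suppose that $G'$ satisfies (R), again with $C\supset C_0$. Then $\rho'^{-1}(C)$ is open, so the image of $\rho^{-1}(C)$ is cocompact in it. Hence $\rho^{-1}(C)$ has unbounded orbits too.

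\emph{Ascending type.} If $G'$ is amenable, then so is $G$. Conversely, suppose that $G$ is ascending. It fixes an end $\omega$. Let $b\colon VT\to\ZZ$ be a Busemann function at $\omega$, with $b(gx)=b(x)+\beta(g)$ for $g\in G$.

By Lemma~\ref{lem:amenable}, $C=\overline{\rho(\ker\beta)}\,C_0$ is a compact group normalized by $\rho(G)$. The quotient $\rho(G)C/C$ is cyclic, and it is infinite because $\rho(G)$ is unbounded. So on the finite index open subgroup $G''=\rho'^{-1}(\rho(G)C)$ of $G'$, we obtain a homomorphism $\beta''\colon G''\to\ZZ$ with $\beta''f=\beta$. It kills the vertex stabilizers.

Hence there is a function $h\colon VT\to\ZZ$ with $h(gx)=h(x)+\beta''(g)$ for all $g\in G''$. The difference $h-b$ is $G$-invariant, so it is bounded. Thus $b\circ g-b$ is bounded for every $g\in G''$, which forces $g\omega=\omega$. So $G''$ is amenable, and $G'$ is ascending.

Finally, suppose that both groups are ascending. By amenability, the compact space $G'/f(G)$ carries an invariant probability measure, so $\Delta=\Delta'f$. The function $\Delta'$ is trivial on the vertex stabilizers, which are open and unimodular. The finite index argument above therefore applies to $(\rho',\Delta')$ as well.
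\end{proof}

\section{Deformations of labelled trees}\label{sec:labelled}

In the first two subsections, $L$ is a torsion-free discrete group. A \textbf{group over $L$} is a group $B\in\Tree$ with a continuous homomorphism $\lambda\colon B\to L$. Such a homomorphism kills all compact subgroups. A commation is \textbf{over $L$} if all its groups are groups over $L$, and its arrows commute with the maps to $L$ up to conjugation in $L$.

\subsection{Labelled edge-indexed graphs}
We follow \cite[\S\S3--4]{Ca}. An edge-indexed graph $(A,i)$ is a finite connected graph with a positive integer $i(e)$ attached to each oriented edge. Its universal cover is the tree in which a vertex above the origin of $e$ has $i(e)$ outgoing edges above $e$. The group of deck transformations is denoted $\pi_1(A,i)$.

A \textbf{labelling} assigns an element $\ell(e)\in L$ to each oriented edge, with $\ell(\bar e)=\ell(e)^{-1}$. It lifts to the universal cover $T$. Fix a vertex $x_0$ of $T$, and send a label-preserving automorphism $g$ to the product of the labels along $[x_0,gx_0]$. This defines a continuous homomorphism $\Aut(T,\ell)\to L$, and by restriction one on $\pi_1(A,i)$.

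Conversely, let $(B,\lambda)$ act geometrically on a tree $T$. Choose a $\lambda$-equivariant map $u\colon VT\to L$, and label the edge from $x$ to $y$ by $u(x)^{-1}u(y)$. The labels descend to the quotient edge-indexed graph $(A,i)$, and $B\to\pi_1(A,i)$ is copci over $L$.

Each of the following moves gives a commation over $L$ of length at most two.

\begin{enumerate}
\item[(M1)] \emph{Replace a graph by another with the same labelled universal cover.} Both deck groups are cocompact in $\Aut(T,\ell)$. An example is a \emph{blow-up}: an edge with indices $(a,b)$, where $a,b\ge2$, is replaced by parallel edges with indices $(1,1)$ and $(a-1,b-1)$, both carrying the old label.

\item[(M2)] \emph{Collapse a non-loop edge $e$ with $i(e)=1$.} The old deck group acts geometrically on the collapsed tree \cite[Lemma 4.1]{Ca}, which therefore inherits labels. If $e$ has indices $(1,1)$ and trivial label, the other indices and labels are unchanged.

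\item[(M3)] \emph{Slide the origin of $f$ across $e$.} Here $i(e)=1$, and $f\ne e,\bar e$ has the same origin as $e$. Again the old group acts geometrically on the new tree \cite[\S4.5]{Ca}. The index $i(f)$ becomes $i(\bar e)i(f)$, and the label $\ell(f)$ becomes $\ell(e)^{-1}\ell(f)$.
\end{enumerate}

Any sequence of moves (M2) and (M3) costs a single arrow, since one group acts on all the trees. Simultaneous blow-ups also cost a single arrow.

We use one more observation. Suppose that every vertex of a labelled tree has exactly $m(s)$ outgoing edges labelled $s$, for each $s\in L$. Then the function $m$ determines the labelled tree up to isomorphism.

\subsection{Removing the indices}
\begin{prop}\label{prop:relative}
Every group over $L$ is joined to a non-abelian finitely generated free group, or to some $A_q$, by a commation over $L$ of universally bounded length.
\end{prop}

\begin{proof}
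\emph{Step 1: a single vertex.} This is the argument of \cite[Proposition 5.1]{Ca}. Collapse edges until every non-loop edge has both indices at least $2$. Blow up all the non-loop edges, and collapse a maximal subtree made of $(1,1)$-edges. We obtain a rose.

If all its indices are $1$, its deck group is free. If it is a single loop with indices $(1,q)$, its deck group is $A_q$. Assume that neither holds.

\emph{Step 2: a loop with trivial label.} We first arrange that some loop has both indices at least $2$. If there is none, then there are a loop $e$ with indices $(1,n)$, where $n\ge2$, and another loop $f$. Slide across $e$ each end of $f$ that has index $1$. Then $f$ is as required.

Now blow up such a loop, and slide the $(a-1,b-1)$-loop across the new $(1,1)$-loop. They had the same label, so the result is a loop $z$ with trivial label. Let $d\ge2$ be the sum of the two indices of $z$. Let the other loops be $e_1,\dots,e_k$, where $e_j$ has indices $(a_j,b_j)$ and label $s_j$.

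\emph{Step 3: doubling.} Take two vertices joined by $d$ edges with indices $(1,1)$ and trivial label, and attach a copy of every $e_j$ at each vertex. This graph has the same function $m$ as our rose, so (M1) applies. Collapse one of the $d$ edges. We obtain a rose with $d-1$ trivially labelled $(1,1)$-loops and two copies of each $e_j$.

\emph{Step 4: conclusion.} By (M1), replace the two copies of $e_j$ by loops with indices $(1,1)$ and $(2a_j-1,2b_j-1)$, both labelled $s_j$. Slide the second across the first, so that its label becomes trivial.

Every vertex of the universal cover now has, for each $j$, one outgoing edge labelled $s_j$ and one labelled $s_j^{-1}$. The remaining outgoing edges have trivial label, and there are
\[2(d-1)+\sum_{j}(2a_j+2b_j-2)\]
of them. This number is even. So the labelled tree also covers a rose whose indices are all $1$, and (M1) leads to a free group.
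\end{proof}

\subsection{Free groups}
\begin{proof}[Proof of Lemma~\ref{lem:free}]
Choose non-trivial elements $z\in F$ and $z'\in F'$ in the kernels. By M.~Hall's theorem, they belong to bases of finite index subgroups. Inside these subgroups, take the preimages of the intersection of their images in $L$. The preimages contain $z$ and $z'$, which still belong to bases.

So we may assume that $F$ and $F'$ map onto the same group, with bases
\[z,x_1,\dots,x_k\quad\text{and}\quad z',x'_1,\dots,x'_{k'},\qquad k,k'\ge1.\]
The images of the $x_j$ and of the $x'_j$ are generating tuples $S$ and $S'$ of that group.

Consider the map $F\to\ZZ/2k'\ZZ$ that sends $z$ to $1$ and each $x_j$ to $0$. Its kernel has the basis
\[z^{2k'},\qquad z^ix_jz^{-i}\quad(0\le i<2k',\ 1\le j\le k).\]
This basis has $2kk'+1$ elements, and maps to $2k'$ copies of $S$ together with the identity. We now use the classical stabilization of generating tuples. Since $S$ generates, Nielsen moves change the image of the basis to $(S,S',1,\dots,1)$. Since $S'$ generates, further moves change it to $(S',1,\dots,1)$.

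The analogous subgroup of index $2k$ in $F'$ also has rank $2kk'+1$, and also has a basis mapping to $(S',1,\dots,1)$. Match the two bases.
\end{proof}

\section{Normal forms}\label{sec:normal}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
By Lemma~\ref{lem:envelope}, we may assume that $G=N\rtimes_\sigma B$ with $B\in\Tree$. Let $C$ be the identity component of the compact Lie group $\sigma(B_v)$. It is normal in $H=\sigma(B)$. Retopologize $H$ so that $C$ is open. Then $\sigma\colon B\to H$ is still continuous, and $H$ acts continuously on $N$.

The discrete group $L=H/C$ is finitely generated. It is also linear, since $C$ and its normalizer in $\Aut(N)$ are algebraic. By Selberg's lemma, we may pass to a finite index open subgroup of $B$ and assume that $L$ is torsion-free.

To a group $B'$ over $L$, associate
\[E(B')=N\rtimes(B'\times_LH).\]
The fibre product is an extension of $B'$ by the compact group $C$. Hence a commation over $L$ induces a commation of the same length between the associated groups. Moreover, if $B'\to L$ lifts continuously to $H$, then the lift gives a copci homomorphism $N\rtimes B'\to E(B')$. In particular $G\approx E(B)$.

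By Proposition~\ref{prop:relative}, $E(B)\approx E(B')$, where $B'$ is free or equal to some $A_q$. If $B'$ is free, then $B'\to L$ lifts to $H$. If $B'=A_q$, then $\ker\beta$ is a union of compact subgroups. So $B'\to L$ factors through $\beta\colon A_q\to\ZZ$, and again it lifts. We obtain $G\approx N\rtimes B'$ in the first case and $G\approx S(\varphi,q)$ in the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twist}]
Suppose we change $\sigma$ by inner automorphisms on a basis of $F$. This does not change $N\rtimes_\sigma F$ as an extension of $F$: multiply each basis element by a suitable element of $N$. So it does not change the pullback $N\rtimes_{\sigma\pi}B$ either. The same holds for $\sigma'$.

The preimage of $C$ in $\Aut(N)$ is $\Inn(N)\rtimes\tilde C$, where $\tilde C$ is a maximal compact subgroup. All its maximal compact subgroups are conjugate under $\Inn(N)$. After inner changes, we may therefore assume that $\sigma(x)$ normalizes $\tilde C$ and that $\sigma'(x)\in\sigma(x)\tilde C$, for each basis element $x$. Both semidirect products then embed as closed cocompact subgroups of $N\rtimes(\tilde C\rtimes_{\sigma\pi}B)$.
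\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Baumslag--Solitar groups}\label{sec:BS}

\subsection{Commability}
For $G\in\Pol_1$ we have $\Out(N)=\RR^\times$. The homomorphism $h=\log|\rho|$ kills the vertex stabilizers, so it has finitely generated image. Its kernel has unbounded orbits on $T$. Otherwise the kernel would act trivially on the minimal subtree, and an abelian group would act cocompactly on a tree with infinitely many ends.

So $G$ satisfies (R), and faithful type does not occur. Two finitely generated subgroups of $\RR^\times$ are compactly commensurable exactly when the logarithms of their absolute values have the same $\QQ$-span. Theorem~\ref{thm:main} thus gives:
\begin{itemize}
\item[$(*)$] Two non-ascending groups in $\Pol_1$ are commable if and only if they have the same invariant $V$.
\end{itemize}
The holonomy of $\BS(p,q)$ is generated by $q/p$, and this group is non-amenable when $|p|,|q|\ge2$. This proves Theorem~\ref{thm:BS}(1).

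Every finite-dimensional subspace $V$ is realized by a non-amenable group $\RR\rtimes F$. If $G$ is discrete, its holonomy commensurates a cyclic group of translations, so it takes rational values. Conversely, for positive integers $p_i,q_i$, the discrete group
\[\langle a,t_1,\dots,t_k\mid t_ia^{2p_i}t_i^{-1}=a^{2q_i}\rangle\]
is non-amenable, and its invariant is spanned by the numbers $\log(q_i/p_i)$. For Theorem~\ref{thm:BS}(2) it remains to identify the quasi-isometry class.

\subsection{Quasi-isometry}
The next two lemmas adapt Whyte's study of coarsely oriented trees \cite{Wh01}. For $G\in\Pol_1$, choose a function $h\colon T\to\RR$ that is affine on edges and satisfies $h(gt)=h(t)+h(g)$. The model space is $T\times\RR$, with metric $dt^2+e^{-2h(t)}dr^2$.

\begin{lemma}\label{lem:height}
A quasi-isometry between groups $G,G'\in\Pol_1$ induces a quasi-isometry $\psi\colon T\to T'$ such that $h'\psi-h$ is bounded.
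\end{lemma}

\begin{proof}
The induced quasi-isometry of model spaces coarsely preserves fibres, and this defines $\psi$. On the fibre over a vertex $v$ it gives a map $f_v\colon\RR\to\RR$. This map is a quasi-isometry from $e^{-h(v)}|dr|$ to $e^{-h'(\psi v)}|dr|$, with constants independent of $v$. So for large $r$, the ratio $|f_v(r)|/r$ is within a uniform factor of $e^{h'(\psi v)-h(v)}$.

For any two vertices $v,w$, the points $(v,r)$ and $(w,r)$ are at distance $d(v,w)$. Hence $f_v-f_w$ is bounded, and the ratios for $v$ and $w$ are asymptotically equal. Thus $h'\psi-h$ has bounded oscillation.
\end{proof}

\begin{lemma}\label{lem:whyte}
Any two non-amenable groups in $\Pol_1$ with $V\ne0$ are quasi-isometric.
\end{lemma}

\begin{proof}
By $(*)$ we may take the groups to be $\RR\rtimes_{e^h}F$ and $\RR\rtimes_{e^{h'}}F$, for a single free group $F$ and homomorphisms $h,h'\colon F\to\RR$. We may also arrange that $h(a)\ne0$ and $h'(a')\ne0$, for distinct basis elements $a,a'$. Some third homomorphism agrees with $h$ on $a$ and with $h'$ on $a'$. So it suffices to treat the case $h(a)=h'(a)\ne0$.

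We construct a bi-Lipschitz bijection $\psi\colon F\to F$ with $h'\psi-h$ bounded. Then $(r,x)\mapsto(r,\psi x)$ is the required quasi-isometry.

The cosets of $\langle a\rangle$ are lines in the Cayley tree, and they form a tree rooted at $\langle a\rangle$. Parametrize each line by $\ZZ$, with $0$ at the point nearest the identity. The map $\psi$ will send lines to lines, preserving these parameters. The error $\varepsilon=h'\psi-h$ is then constant on each line. On the root, take the identity.

Suppose that $\psi$ is defined on a line, with error $\varepsilon$, and put $j=-\lfloor\varepsilon/h(a)\rfloor$. Fix a basis letter or inverse letter $x\ne a^{\pm1}$. The children of the line that are reached by an $x$-edge are indexed by $\ZZ$, or by $\ZZ\setminus\{0\}$ if the $x$-edge at $0$ leads to the parent. Match them with the $x$-children of the image line by shifting this ordered index set by $j$ places.

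This moves each point of attachment by $j$, up to an error of $1$. So the error on each child has absolute value at most
\[2|h(a)|+\max_x|h'(x)-h(x)|.\]
By induction, all errors and all shifts are uniformly bounded. Hence $\psi$ and its inverse are Lipschitz.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:BS}]
Let $H$ be quasi-isometric to $\BS(p,q)$. By Proposition~\ref{prop:QI}, $H\in\Pol_1$. By Lemma~\ref{lem:height}, $V(H)=0$ if and only if $|p|=|q|$. In that case $H$ is commable to $\BS(p,q)$, by $(*)$.

Suppose that $2\le|p|<|q|$. For either sign, the tree of $\BS(p,q)$ has infinitely many ends along which the height tends to infinity with that sign. By Lemma~\ref{lem:height}, the same holds for $H$. If $H$ were amenable, its height would be at bounded distance from a multiple of a Busemann function, by Lemma~\ref{lem:amenable}. For one of the signs there would then be only one such end. So $H$ is non-amenable. Together with Lemma~\ref{lem:whyte}, this proves (2).

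Finally, suppose that $|p|=1$. Being both amenable and unimodular is a quasi-isometry invariant \cite[\S19.2]{Co18}. So $H$ is amenable and unimodular, and it is ascending since $V(H)\ne0$. Its normal form $S(\varphi,n)$ is unimodular as well, so $|\varphi|=1/n$. By Theorem~\ref{thm:main}, $H$ is commable to $\BS(1,n)$. Farb and Mosher \cite{FM98} proved that $\BS(1,n)$ and $\BS(1,|q|)$ are quasi-isometric only if $n$ and $|q|$ have a common power. Hence $V(H)=\QQ\log|q|$.

Conversely, by Theorem~\ref{thm:main}(2), every amenable unimodular group in $\Pol_1$ with this invariant is commable to $\BS(p,q)$. This proves (3).
\end{proof}

\end{document}
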